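\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\pro}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\ul}{\underline}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\PROF}{\mathbf{PROF}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\TSDF}{\mathbf{TSDF}}
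\newcommand{\coop}{\mathrm{coop}}
\newcommand{\yo}{\mathsf y}
\DeclareMathOperator{\psh}{psh}
\DeclareMathOperator{\Mod}{Mod}

\title[Tight extensions and ultracategories]{Tight extensions to profunctors\\ and cocompletions of ultracategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristote and Tarantino gave sufficient conditions for a pseudomonad on a regular bicategory to extend to two-sided discrete fibrations, and further conditions for a profunctorial extension to have algebras. We prove an exact criterion, for a larger class of proarrow equipments which also contains Barr's original setting. A pseudofunctor, pseudomonad or pseudocomonad has an extension compatible with whiskering if and only if it preserves co-fully-faithful arrows, and this extension is unique. The other hypotheses are automatic or unnecessary. We then determine which of their examples extend to pseudomonads on profunctors. Finally, we answer their question whether ultracategories are closed under free small cocompletion. There is a coherent theory such that the small presheaves on its models carry no ultracategory structure at all, and there is a countable ultracategory with no faithful ultraproduct-preserving functor to any ultracategory with coequalizers.
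\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Barr \cite{Barr} extended monads on $\Set$ to relations by applying them to the two legs of a span, and identified topological spaces with the relational algebras of the ultrafilter monad. Aristote and Tarantino \cite{AT} recently carried both steps to dimension two. Relations become two-sided discrete fibrations, such as profunctors. The ultrafilter monad becomes the \emph{ultracompletion} pseudomonad $\bb$, and topological spaces become the ultraconvergence spaces of \cite{GMT,Saadia}. We determine the exact scope of their extension theorem, and settle the question on cocompletions that they leave open.

\subsection*{Extending monads}

The hypotheses of \cite{AT} come in three layers. A pseudofunctor between regular bicategories extends if it preserves co-fully-faithful arrows. Pseudomonads on categories enter the theory as pseudo\emph{co}monads, and for these the unit and the multiplication must also satisfy the Beck--Chevalley condition \cite[Cor.~3.14]{AT}. Before algebras can be defined, the extension must moreover \emph{allow for lax algebras} \cite[Def.~5.8]{AT}, which is checked by hand in the examples.

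We show that the first layer is necessary and that the other two can be removed. Call an oplax extension \emph{tight} if it agrees with the given pseudofunctor on representable arrows and preserves postcomposition with them. We work with \emph{tabular} equipments (Definition~\ref{def:tabular}). These include all regular bicategories, and also relations in a regular category, which the theorem of \cite{AT} does not cover.

\begin{thmA}
Let $\K\to\M$ be a tabular equipment. A pseudofunctor, pseudomonad or pseudocomonad on $\K$ has a tight extension to $\M$ if and only if it preserves co-fully-faithful arrows. The extension is unique up to unique isomorphism.

In particular, a pseudomonad on categories has a tight extension to profunctors if and only if it preserves fully faithful functors. Its profunctorial algebras are then defined with no further hypothesis.
\end{thmA}

\subsection*{Cocompleting ultracategories}

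An \emph{ultracategory} is a pseudo-$\bb$-algebra. If $\bb$ extended to a pseudomonad on small profunctors, the category $\psh C$ of small presheaves on an ultracategory $C$ would again be an ultracategory. The first version of \cite{AT} claimed this. The revised version withdraws the proof, following an observation of Marqu\`es, and leaves closure under $\psh$ as an open question. We show that the extension does not exist. This excludes only one way of making $\psh C$ an ultracategory; the next theorem excludes the others.

\begin{thmB}\leavevmode
\begin{enumerate}
\item There is a coherent theory $\mathbb T$, with two axioms, such that $\psh(\Mod\mathbb T)$ carries no ultracategory structure.
\item There is a countable ultracategory $C$ such that no pseudomorphism from $C$ to an ultracategory with coequalizers is faithful.
\end{enumerate}
\end{thmB}

Part (1) needs a large category, since presheaves on a small category always have pointwise ultraproducts. Part (2) shows that the obstruction is not only one of size, and that choosing a different cocompletion does not remove it.

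\subsection*{Content and contributions}
\begin{itemize}
\item Section~\ref{sec:rel} introduces tabular equipments and a calculus of generalized elements, which replaces coherence computations.
\item Section~\ref{sec:ext} proves the general part of Theorem~A.
\item Section~\ref{sec:cat} specializes it to categories. We also show that, of the pseudomonads $\mathsf L_T$, $\mathbb P$, $\mathbb D$, $\mathbb F$, $\bb$ of \cite[\S4]{AT}, only $\mathbb D$ extends to a pseudomonad (Theorem~\ref{thm:classification}).
\item Section~\ref{sec:ult} proves Theorem~B. We also show that, for small $C$, only the invertibility of the multiplicator fails (Proposition~\ref{prop:day}).
\end{itemize}

\section{Relations in an equipment}\label{sec:rel}

An \emph{equipment} \cite{Wood} is a locally fully faithful, identity-on-objects pseudofunctor $\K\to\M$ such that the image of each arrow $f$ has a right adjoint $f^\diamond$. We write $f$ for this image, $\eta_f$ and $\varepsilon_f$ for the unit and counit, and $e\colon A\pro B$ for an arbitrary arrow of $\M$. The structural isomorphisms of bicategories and pseudofunctors are left implicit.

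A square $\sigma\colon fu\To gv$ in $\K$ is \emph{exact} \cite{Guitart} if its mate $uv^\diamond\To f^\diamond g$ is invertible. An arrow $f$ is \emph{co-fully-faithful} if $\varepsilon_f$ is invertible.

\subsection{Tabular equipments}

We write $s=(a,b)$ for a span $A\xleftarrow{a}X\xrightarrow{b}B$. A morphism of spans is an arrow between the apexes which commutes with the legs up to specified isomorphisms. Spans and isomorphism classes of their morphisms form a category $\Span(A,B)$. There is a functor
\[
[-]\colon\Span(A,B)\to\M(A,B),\qquad [(a,b)]=ba^\diamond,
\]
which sends $h\colon s\to(a',b')$ to $b'\varepsilon_h a'^\diamond$. Thus $[h]$ is invertible when $h$ is co-fully-faithful.

Suppose that $\K$ has bicomma objects. Given $s=(a,b)$, form the bicomma squares
\[
b_1\To bv\quad(v\colon X_1\to X),\qquad avw\To a_2\quad(w\colon X_2\to X_1).
\]
The span $s^\sharp=(a_2,b_1w)$ is the \emph{free two-sided fibration} on $s$ \cite{Street}. Identity $2$-cells classify morphisms of spans $i\colon s\to(av,b_1)$ and $j\colon(av,b_1)\to s^\sharp$. We put $\ell_s=ji$.

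\begin{lemma}\label{lem:absolute}
For any equipment $\K'\to\M'$ and any pseudofunctor $F\colon\K\to\K'$, the $2$-cell $[F\ell_s]$ is invertible.
\end{lemma}

\begin{proof}
The universal properties give adjunctions $v\dashv i$, with invertible counit, and $j\dashv w$, with invertible unit. Hence $v^\diamond\cong i$ and $w\cong j^\diamond$, and $\eta_j$ is invertible. So is $\eta_i$, because of the adjoint string $v\dashv i\dashv i^\diamond$. By the triangle identities, $\varepsilon_i i$ and $j^\diamond\varepsilon_j$ are invertible. Therefore so are $[i]=b_1\varepsilon_iv^\diamond a^\diamond$ and $[j]=b_1w\varepsilon_ja_2^\diamond$. This argument uses only the two adjunctions, which $F$ preserves.
\end{proof}

\begin{definition}\label{def:tabular}
An equipment is \emph{tabular} if:
\begin{enumerate}
\item[(T1)] $\K$ has bicomma objects, and bicomma squares are exact;
\item[(T2)] each functor $[-]$ has a fully faithful right adjoint $\tau$;
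\item[(T3)] the unit $r_t\colon t\to\tau[t]$ is co-fully-faithful whenever $t=s^\sharp$ for a span $s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regular}
If $\K$ is a regular bicategory in the sense of \cite[\S2]{AT}, then its equipment $\K\to\TSDF(\K)$ by two-sided discrete fibrations is tabular.
\end{proposition}

\begin{proof}
Let $(\mathcal E,\mathcal M)$ be the factorization system. We use four known facts.
\begin{enumerate}
\item[(a)] Bicomma squares are exact, and $\mathcal E$-arrows are co-fully-faithful \cite[Lems.~3.5, 3.6]{AT}.
\item[(b)] The $\mathcal M$-part of a two-sided fibration is a discrete one \cite[Prop.~4.18]{CJSV}.
\item[(c)] $[t]\cong t$, naturally in the discrete fibration $t$ (\cite[Prop.~4.25]{CJSV}, \cite[App.~B]{AT}).
\item[(d)] Every morphism from a span $s$ to a discrete fibration factors uniquely through $\ell_s$. This is the Yoneda lemma for fibrations \cite{Street}.
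\end{enumerate}
Let $k\colon s^\sharp\to t$ be the $\mathcal E$-part of the factorization of $s^\sharp$. By (b) and orthogonality, $k$ is a reflection into discrete fibrations. By (d), so is $k\ell_s$. The functor $[-]$ inverts $k\ell_s$, by (a) and Lemma~\ref{lem:absolute}, so by (c) it is isomorphic to the reflector. This gives (T2), and (a) gives (T1) and (T3).
\end{proof}

\begin{example}\label{ex:tabular}\leavevmode
\begin{itemize}
\item Relations in a regular category form a tabular equipment. Here $s^\sharp\cong s$, and $r_s$ is the regular epimorphism onto the image.
\item $\Cat^\coop\to\Prof^\coop$ is tabular by Proposition~\ref{prop:regular} (see \cite[\S2.2]{AT}). Here $\tau$ takes collages, and the co-fully-faithful arrows are the fully faithful functors.
\end{itemize}
\end{example}

\subsection{Generalized elements}

An \emph{element} of $e\colon A\pro B$ over a span $s=(a,b)$ is a $2$-cell $x\colon b\To ea$. It is \emph{generic} if its mate $\bar x\colon[s]\To e$ is invertible. There are three operations on elements.
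\begin{itemize}
\item A $2$-cell $\alpha\colon e\To e'$ gives the element $\alpha(x)=\alpha a\cdot x$ of $e'$.
\item A morphism of spans $h\colon s'\to s$ gives the \emph{restriction} $xh$, with mate $\bar x\cdot[h]$.
\item An element $y\colon c\To e'b$ gives the element $y\odot x=e'x\cdot y$ of $e'e$.
\end{itemize}
The elements of identity arrows are the $2$-cells of $\K$. The operation $\odot$ is associative, has the identity $2$-cells as units, and commutes with the other two operations. For $f$ in $\K$, let $\iota_f$ be the identity $2$-cell of $f$, seen as an element of $f$ over $(1,f)$. The whiskered $2$-cell $fx$ equals $\iota_fb\odot x$.

\begin{lemma}\label{lem:generic}
Let $x$ be a generic element of $e$ over $(a,b)$.
\begin{enumerate}
\item The map $\alpha\mapsto\alpha(x)$ is a bijection from $2$-cells $e\To e'$ to elements of $e'$ over $(a,b)$. Moreover, $\alpha$ is invertible if and only if $\alpha(x)$ is generic.
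\item The elements $\iota_f$ and $fx$ are generic.
\item If $y$ is generic over $(a',b')$ and $\sigma\colon a'u\To bv$ is exact, then $yu\odot\sigma\odot xv$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
The mates of $\alpha(x)$, $\iota_f$ and $fx$ are $\alpha\cdot\bar x$, $1_f$ and $f\bar x$. The mate in (3) is the whiskered mate $b'uv^\diamond a^\diamond\To b'a'^\diamond ba^\diamond$ of $\sigma$, followed by $\bar y\bar x$.
\end{proof}

In a tabular equipment, the counit $[\tau e]\cong e$ gives a generic element $u_e$ over $\tau e$. It is \emph{universal}: every element of $e$ over $s$ is $u_eh$ for a unique $h\colon s\to\tau e$. By (T1) and Lemma~\ref{lem:generic}(3), every composite $e'e$ has a generic element of the form $y\odot x$. Applying this twice, every composite $e''e'e$ has one of the form $z\odot y\odot x$.

\section{Tight extensions}\label{sec:ext}

Throughout this section, $\K\to\M$ is a tabular equipment and $\K'\to\M'$ is an arbitrary one. The structural cells of an oplax functor $G$ are written $\psi_A\colon G1_A\To1_{GA}$ and $\psi_{e',e}\colon G(e'e)\To Ge'\,Ge$. An \emph{icon} is an oplax transformation with identity components.

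\subsection{Extensions of pseudofunctors}

\begin{definition}\label{def:tight}
A \emph{tight extension} of a pseudofunctor $F\colon\K\to\K'$ is an oplax functor $G\colon\M\to\M'$ together with an invertible icon $\delta_f\colon Gf\To Ff$, for $f$ in $\K$, such that $\psi_{f,e}$ is invertible for all $f$ in $\K$ and $e$ in $\M$.
\end{definition}

In \cite{AT}, an extension is only required to carry some icon $\delta$. That notion admits no converse theorem: if the hom-categories of $\M'$ have initial objects, sending every arrow to an initial one extends every $F$. We shall see that the extensions constructed in \cite{AT} are in fact tight.

\begin{theorem}\label{thm:functors}
Let $F\colon\K\to\K'$ be a pseudofunctor.
\begin{enumerate}
\item $F$ has a tight extension $\ul F$ if and only if it preserves co-fully-faithful arrows. In that case $\ul F(ba^\diamond)\cong(Fb)(Fa)^\diamond$ for every span $(a,b)$.
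\item Between two tight extensions of $F$ there is exactly one icon compatible with the icons $\delta$, and it is invertible.
\item $\ul F$ is a pseudofunctor if and only if $F$ preserves exact squares.
\end{enumerate}
\end{theorem}

The proof rests on the action of a tight extension on elements. For $x\colon b\To ea$ put
\[
x^G=(Ge\,\delta_a)\cdot\psi_{e,a}\cdot Gx\cdot\delta_b^{-1}\colon Fb\To Ge\,Fa.
\]

\begin{lemma}\label{lem:action}
For a tight extension $G$ of $F$ the following hold.
\begin{enumerate}
\item[(E1)] $\alpha(x)^G=(G\alpha)(x^G)$ and $(xh)^G=x^G\,Fh$.
\item[(E2)] $\psi_{e',e}((y\odot x)^G)=y^G\odot x^G$, and $\psi_A(\sigma^G)=F\sigma$ for each element $\sigma$ of $1_A$.
\item[(E3)] $\delta_f(\iota_f^G)=\iota_{Ff}$.
\item[(E4)] If $x$ is generic, then so is $x^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations (E1)--(E3) follow from the naturality, coassociativity and counitality of $\psi$, and from the icon axioms for $\delta$.

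For (E4), let $x$ be generic over $(a,b)$. The cells $\psi_A=\delta_{1_A}$ are invertible. We claim that $Ga\dashv G(a^\diamond)$, with unit and counit
\[
\psi_{a^\diamond,a}\cdot G\eta_a\cdot\psi_X^{-1},
\qquad
\psi_A\cdot G\varepsilon_a\cdot\psi_{a,a^\diamond}^{-1}.
\]
By naturality and counitality, the first half of the triangle at $Ga$ is $G(a\eta_a)$ followed by the ternary comparison $G(aa^\diamond a)\To Ga\,G(a^\diamond)\,Ga$. Write the latter as $(\psi_{a,a^\diamond}Ga)\cdot\psi_{aa^\diamond,a}$. Then $\psi_{a,a^\diamond}$ cancels, and the whole triangle is $G(\varepsilon_aa\cdot a\eta_a)=1$. In the same way, the other triangle is $G(a^\diamond\varepsilon_a\cdot\eta_aa^\diamond)=1$.

View $\eta_a$ as an element of $a^\diamond$ over $(a,1)$. By the claim, $\eta_a^G$ is the unit of an adjunction $Fa\dashv G(a^\diamond)$, so it is generic. The invertible cell $(\delta_b\,G(a^\diamond))\cdot\psi_{b,a^\diamond}$ sends $(b\eta_a)^G$ to the generic element $Fb\,\eta_a^G$, so $(b\eta_a)^G$ is generic. Finally, $x=\bar x(b\eta_a)$ with $\bar x$ invertible, and (E1) applies.
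\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functors}]
\emph{Necessity.} An arrow $f\colon A\to B$ is co-fully-faithful exactly when its identity $2$-cell is generic as an element of $1_B$ over $(f,f)$. By (E2) and (E4), this property passes from $f$ to $Ff$. The formula for $\ul F(ba^\diamond)$ also follows from (E4).

Conversely, suppose that $F$ preserves co-fully-faithful arrows. We construct $G$ together with an operation $x\mapsto x^G$ satisfying (E1)--(E4), and derive the axioms from these four properties.

\emph{The local functors.} Put $GA=FA$, $Ge=[F\tau e]$ and $G\alpha=[F\tau\alpha]$. For $x=u_eh$, let $x^G$ be the element with mate $[Fh]$. Then (E1) holds by functoriality.

For every span $s$ we have $\tau[\ell_s]\circ r_s=r_{s^\sharp}\circ\ell_s$. By Lemma~\ref{lem:absolute}, both $\tau[\ell_s]$ and $[F\ell_s]$ are invertible. By (T3) and the hypothesis, so is $[Fr_{s^\sharp}]$. Hence $[Fr_s]$ is invertible. An element $x$ over $s$ is classified by $\tau\bar x\circ r_s$, so (E4) follows.

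\emph{The structural cells.} Let $\sigma=u_{1_A}$. Since $\sigma^G$ is generic, the equation $\psi_A(\sigma^G)=F\sigma$ defines $\psi_A$. By restriction, it then holds for every element of $1_A$.

Given $e\colon A\pro B$ and $e'\colon B\pro C$, write $\tau e=(q,p)$ and $\tau e'=(q',p')$. Let $\sigma\colon q'u\To pv$ be the bicomma square. The element $w=u_{e'}u\odot\sigma\odot u_ev$ is generic, so we may define $\psi_{e',e}$ by
\begin{equation}\label{eq:psi}
\psi_{e',e}(w^G)=u_{e'}^G\,Fu\odot F\sigma\odot u_e^G\,Fv.
\end{equation}
If $y=u_{e'}h'$ and $x=u_eh$ are composable, their common leg provides an isomorphism $q'h'\cong ph$. This classifies an arrow $k$ into the bicomma object, with $wk=y\odot x$. Restricting \eqref{eq:psi} along $Fk$ gives (E2).

\emph{Coherence.} By Lemma~\ref{lem:generic}(1), each axiom can be checked on one generic element. Choose $y\odot x$, $z\odot y\odot x$ and $x$ generic, respectively, in the following three cases.
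\begin{itemize}
\item Both sides of the naturality square of $\psi$ at $(\alpha',\alpha)$ send $(y\odot x)^G$ to $\alpha'(y)^G\odot\alpha(x)^G$.
\item Both sides of the coassociativity axiom send $(z\odot y\odot x)^G$ to $z^G\odot y^G\odot x^G$.
\item Both counit composites fix $x^G=(1\odot x)^G=(x\odot1)^G$.
\end{itemize}
Thus $G$ is an oplax functor.

\emph{The icon.} Define $\delta_f$ by (E3). It is invertible because $\iota_f^G$ and $\iota_{Ff}$ are generic. Naturality and the two icon axioms follow by applying (E1) and (E2) to the identities
\[
\sigma(\iota_f)=\sigma\odot\iota_g\quad(\sigma\colon f\To g),\qquad
\iota_{1}=1,\qquad \iota_{gf}=\iota_gf\odot\iota_f.
\]
For generic $x$, the cell $(\delta_f\,Ge)\cdot\psi_{f,e}$ sends the generic element $(fx)^G$ to the generic element $Ff\,x^G$. So $\psi_{f,e}$ is invertible, which completes (1).

Part (2) is the case $\gamma=1$ of Theorem~\ref{thm:transformations} below, whose proof does not use the present theorem. For (3), if $F$ preserves exact squares, then the right side of \eqref{eq:psi} is generic, so $\psi_{e',e}$ is invertible. Conversely, a pseudofunctor preserves adjunctions and mates.
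\end{proof}

\subsection{Extensions of transformations}

Let $G,G'$ be tight extensions of $F,F'$. Let $\gamma\colon F\To F'$ be pseudonatural, with cells $\gamma_f\colon\gamma_B\,Ff\cong F'f\,\gamma_A$. An \emph{extension} of $\gamma$ is an oplax transformation $\ul\gamma\colon G\To G'$ whose restriction to $\K$ is $\gamma$, modulo $\delta$ and $\delta'$. We say that $\gamma$ satisfies the \emph{Beck--Chevalley condition} if every square $\gamma_f^{-1}$ is exact.

\begin{theorem}\label{thm:transformations}
Every $\gamma$ has exactly one extension $\ul\gamma$. It is pseudonatural if and only if $\gamma$ satisfies the Beck--Chevalley condition. Every modification $\gamma\Rrightarrow\gamma'$ is also a modification $\ul\gamma\Rrightarrow\ul\gamma'$.
\end{theorem}

\begin{proof}
Let $x\colon b\To ea$ be an element, over a span with apex $X$. For any extension, naturality at the $2$-cell $x$ and the composition axiom at $(e,a)$ give
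\begin{equation}\label{eq:gamma}
\ul\gamma_e(\gamma_B\,x^G)=(G'e\,\gamma_a^{-1})\cdot(x^{G'}\gamma_X)\cdot\gamma_b .
\end{equation}
Since $\gamma_Bu_e^G$ is generic, exactly one cell $\ul\gamma_e\colon\gamma_B\,Ge\To G'e\,\gamma_A$ satisfies \eqref{eq:gamma} for $x=u_e$. By restriction and the pseudonaturality of $\gamma$, it satisfies \eqref{eq:gamma} for all $x$.

We check the axioms on generic elements. Naturality in $e$ follows from (E1). The unit axiom follows from (E2) and the naturality of $\gamma$ at the $2$-cell $u_{1_A}$. Both sides of the composition axiom send $\gamma_C(y\odot x)^G$ to
\[
(G'e'\,G'e\,\gamma_a^{-1})\cdot\bigl((y^{G'}\odot x^{G'})\gamma_X\bigr)\cdot\gamma_c,
\]
the two occurrences of $\gamma_b$ on one side cancelling. Taking $x=\iota_f$ shows that $\ul\gamma$ restricts to $\gamma$.

Now take mates in \eqref{eq:gamma} with $x$ generic. Up to invertible cells, $\ul\gamma_e$ is the mate $\gamma_X(Fa)^\diamond\To(F'a)^\diamond\gamma_A$ of $\gamma_a^{-1}$, whiskered with $F'b$. So the Beck--Chevalley condition implies pseudonaturality. The case $e=a^\diamond$, $b=1$ gives the converse.

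Finally, let $\mathfrak m$ be a modification. On the right side of \eqref{eq:gamma}, its components can be moved past $\gamma_a^{-1}$ and $\gamma_b$ by the modification axiom, and past $x^{G'}$ by interchange. Hence $(G'e\,\mathfrak m_A)\cdot\ul\gamma_e$ and $\ul\gamma'_e\cdot(\mathfrak m_B\,Ge)$ agree on $\gamma_Bu_e^G$.
\end{proof}

\subsection{Extensions of pseudomonads}

A \emph{tight extension} of a pseudomonad or pseudocomonad $T$ on $\K$ consists of a tight extension $\ul T$ and extensions of the two structural transformations, such that the structural modifications of $T$ remain modifications.

\begin{corollary}\label{cor:monads}
A pseudomonad or pseudocomonad $T$ on $\K$ has a tight extension if and only if it preserves co-fully-faithful arrows. The extension is unique up to unique isomorphism. It is a pseudo(co)monad if and only if $T$ preserves exact squares and both structural transformations satisfy the Beck--Chevalley condition.
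\end{corollary}

\begin{proof}
Given the two theorems, it suffices to see that extensions are closed under composition and whiskering. Let $G,H$ be tight extensions of $F,E$. The comparison $\psi^H_{Gf,Ge}\cdot H\psi^G_{f,e}$ is invertible because $Gf\cong Ff$. So $HG$ is a tight extension of $EF$, and $x^{HG}=(x^G)^H$.

Vertical composites of extensions, and whiskerings $\ul\gamma H$, are oplax transformations with the correct restrictions. The whiskering $H\ul\gamma$ is defined thanks to tightness, by
\[
E\gamma_B\,HGe\cong H(\gamma_B\,Ge)\To H(G'e\,\gamma_A)\To HG'e\,E\gamma_A .
\]
Applying $(-)^H$ to \eqref{eq:gamma} and using (E1)--(E3) shows that these cells satisfy \eqref{eq:gamma} for $E\gamma$. Hence $H\ul\gamma=\ul{E\gamma}$. The (co)monad axioms are equations between components of modifications, so they are inherited from $\K$.
\end{proof}

\begin{remark}[Related work]
For regular bicategories, the existence of an oplax extension and the Beck--Chevalley criteria are in \cite[\S3]{AT}. The cells $\psi$ and $\delta$ above unfold to the ones defined there. What we add is tightness, the converse, uniqueness without the Beck--Chevalley condition, the unconditional treatment of comonads, and the wider setting.

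Locally posetal precedents are \cite{CKW} for regular categories, and \cite{BKPV,LT} for enrichment in quantales and quantaloids. The closest is the work of Lai and Tholen \cite{LT}, who prove uniqueness of \emph{flat} lax extensions and a full-faithfulness criterion for their existence. Tightness is the analogue of flatness together with their whiskering condition. That normal oplax functors preserving whiskering preserve adjunctions goes back to Dawson, Par\'e and Pronk \cite{DPP}. Conditions like (T1) and (T2) are familiar from double categories of relations \cite{HN,Lambert}.
\end{remark}

\section{Pseudomonads on categories}\label{sec:cat}

We fix two universes, and call the sets of the lower one \emph{small}. The categories and profunctors of the upper one form $\Cat$ and $\Prof$. As in \cite{AT}, a profunctor $A\pro B$ is a set-valued functor on $B^{\mathrm{op}}\times A$, and $\PROF$ consists of the locally small categories and those profunctors $P$ for which each $P(-,a)$ is a small colimit of representables. Remark~\ref{rem:size} explains why we extend to $\Prof$.

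\subsection{Profunctorial algebras}

A pseudomonad on $\Cat$ is a pseudocomonad on $\Cat^\coop$. Example~\ref{ex:tabular} and Corollary~\ref{cor:monads} therefore give the following.

\begin{corollary}\label{cor:cat}
A pseudomonad $(T,\eta,\mu)$ on $\Cat$ has a tight extension to $\Prof$ if and only if $T$ preserves fully faithful functors. The extension consists of a lax functor $\ul T$, whose comparisons $\psi_{P,f}\colon\ul TP\circ\ul Tf\To\ul T(Pf)$ are invertible for all functors $f$, and of cells
\begin{equation}\label{eq:cells}
\eta_B\circ P\To\ul TP\circ\eta_A,\qquad
\mu_B\circ\ul T^2P\To\ul TP\circ\mu_A\qquad(P\colon A\pro B).
\end{equation}
\end{corollary}

An extension \emph{allows for lax algebras} \cite[Def.~5.8]{AT} if two conditions hold. First, $\delta$ and the canonical comparison between $\ul T^2$ and $\ul{(T^2)}$ are invertible. Second, there is a natural coassociative family $\phi_{P,f}\colon\ul T(Pf)\To\ul TP\circ\ul Tf$ which is inverse to $\psi_{P,f}$ for representable $P$.

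\begin{corollary}\label{cor:algebras}
Both conditions hold for every pseudomonad on $\Cat$ which preserves fully faithful functors. The lax algebras, representable colax morphisms and algebra $2$-cells of \cite[Defs.~5.10, 5.16]{AT} are defined for every such pseudomonad.
\end{corollary}

\begin{proof}
Both $\ul T^2$ and $\ul{(T^2)}$ are tight extensions of $T^2$, so Theorem~\ref{thm:functors}(2) gives the first condition. For the second take $\phi=\psi^{-1}$. Besides these data and those of $T$, the cited definitions use only two cells, written there as inverses of the lax naturality cells of $\eta$ and $\mu$. They are the cells \eqref{eq:cells}, which exist whether or not they are invertible.
\end{proof}

This completes the proof of Theorem~A.

\begin{example}
The free coproduct completion preserves fully faithful functors, so it has profunctorial algebras. It is not covered by \cite{AT}, since the naturality square of its unit at $\{0,1\}\to1$ is not exact. Indeed, the formal sum $0+1$ maps to no generator, whereas its image does. On the other hand, the connected-components monad $\pi_0$ has no tight extension: it does not preserve the full inclusion of the two feet of a cospan.
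\end{example}

\subsection{Which extensions are pseudomonads}

Let $T$ be a monad on small sets. The objects of $\mathsf L_TC$ are triples $(X,h,\nu)$, with $X$ a small set, $h\colon X\to C$ and $\nu\in TX$. An arrow $(X,h,\nu)\to(X',h',\nu')$ consists of a function $g\colon X'\to X$ with $Tg(\nu')=\nu$, and of arrows $\alpha_x\colon hg(x)\to h'(x)$ for $x\in X'$. The unit forms singleton families and the multiplication forms disjoint unions \cite[\S4.1]{AT}.

For the powerset, finite distribution, filter and ultrafilter monads, $\nu'$ determines a notion of ``almost everywhere''. Taking the pairs $(g,\alpha)$ to be defined, and identified, almost everywhere gives the pseudomonads $\mathbb P,\mathbb D,\mathbb F,\bb$. This is the convention of \cite{GMT,Saadia}. In \cite{AT} representatives are defined everywhere; our negative results hold under either convention, with the same proofs.

Let $S$ be $\mathbb D$ or $\bb$. The \emph{shape} of $w\in SC$ is its image in $S1$, and $(SC)_o$ denotes the fibre over a shape $o$. Each arrow factors as a reindexing followed by an arrow in a fibre. Hence, for $f\colon A\to C$ and $w$ of shape $o$, the arrows $Sf(z)\to w$ lying in $(SC)_o$ form a reflective, and so final, subcategory of $Sf/w$. For every set-valued functor $H$ on $SA$ this gives
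\begin{equation}\label{eq:fibre}
\int^{z\in SA}Hz\times SC(Sf(z),w)\;\cong\;\int^{z\in(SA)_o}Hz\times(SC)_o(Sf(z),w).
\end{equation}
The same holds for $S^2$. The functors $\eta_A$ and $\mu_A$ are equivalences on fibres. So, for $W\in S^2C$, two uses of \eqref{eq:fibre} give
\begin{multline*}
\int^{V\in S^2A}SA(w',\mu V)\times S^2C(S^2f(V),W)\\
\cong\int^{z\in SA}SA(w',z)\times SC(Sf(z),\mu W)\cong SC(Sf(w'),\mu W),
\end{multline*}
and likewise for $\eta$. Thus $\eta$ and $\mu$ satisfy the Beck--Chevalley condition, as stated in \cite[App.~C]{AT}.

\begin{theorem}\label{thm:classification}\leavevmode
\begin{enumerate}
\item Let $S$ be $\mathbb P$, $\mathbb F$, $\bb$, or $\mathsf L_T$ for any monad $T$. Then $S$ does not preserve exact squares. It extends to a pseudofunctor neither on $\Prof$ nor on $\PROF$, and it has no pseudodistributive law over $\psh$.
\item The pseudomonad $\mathbb D$ extends to a pseudomonad on $\Prof$.
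\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Z$ be the zigzag $0\to1\leftarrow2\to3\leftarrow\cdots$. Since $Z$ is connected, the square formed by two copies of $!\colon Z\to1$ and two identities is exact. Choose $\nu\in T\N$ as follows: arbitrarily for $\mathsf L_T$, equal to $\N$ for $\mathbb P$, and a nonprincipal ultrafilter otherwise. Put $o=(\N,!,\nu)$. If the image of the square were exact, the composition map
\[
\int^{w\in SZ}S1(o,S!(w))\times S1(S!(w),o)\longrightarrow S1(o,o)
\]
would be injective.

Consider a representative with $w=(X,h,\rho)$, whose second component is given by $g\colon\N\to X$. Call it \emph{bounded} if the sequence of integers $hg$ is bounded almost everywhere (everywhere, for $\mathsf L_T$). A generating relation of the coend changes almost every term of this sequence by at most $1$. So boundedness depends only on the class in the coend. Now take $w=(\N,n\mapsto0,\nu)$ and $w=(\N,n\mapsto n,\nu)$, with identity components. The first is bounded and the second is not, but both are sent to $1_o$.

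The mate of the original square is an invertible $2$-cell of $\PROF$, since $Z$ is small. Pseudofunctors, including the inclusion $\PROF\to\Prof$, preserve mates. So neither extension exists. A pseudodistributive law over $\psh$ would give an extension to the Kleisli bicategory of $\psh$ \cite{CHP}, which is $\PROF$.

(2) Let $fu\To gv$ be exact, with $u\colon A\to B$, $v\colon A\to C$ and common codomain $D$. Take $(X,h,\nu)\in\mathbb DB$ and $(Y,k,\xi)\in\mathbb DC$. We may assume that $X,Y$ are finite and that $\nu,\xi$ have full support. By \eqref{eq:fibre}, the domain of the mate of the image square is
\[
\sum_{t_*\xi=\nu}\ \int^{l\in A^Y}\prod_{j\in Y}B(ht(j),ul_j)\times C(vl_j,k(j)).
\]
As $Y$ is finite, this coend is the product of the coends over $A$. By exactness the sum is therefore $\sum_t\prod_jD(fht(j),gk(j))$, which is the codomain of the mate. Now apply Corollary~\ref{cor:monads}.
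\end{proof}

\begin{remark}\label{rem:size}
The lax extension $\ul\bb$ does not preserve small profunctors, so \cite[Cor.~4.8]{AT} should be read in $\Prof$. Let $D$ be the poset obtained by adding a large antichain below all of $Z$. Its terminal presheaf $P\colon1\pro D$ is the colimit of the representables on $Z$, so it is small. Put $Q=\ul\bb P(-,o)=\bb1(\bb!(-),o)$. If $Q$ were small, it would be the left Kan extension of its restriction to $\bb D_0$, for some small $D_0\supseteq Z$. For $d\notin D_0$, the singleton $Q(\eta d)$ would then be $\int^{w\in\bb Z}Q(w)$. But this coend has both a bounded and an unbounded element.
\end{remark}

\section{Ultracategories and cocompletion}\label{sec:ult}

An ultracategory is a category $C$ with a functor $\Phi\colon\bb C\to C$ and coherent isomorphisms $1\To\Phi\eta$ and $\Phi\circ\bb\Phi\To\Phi\mu$, the \emph{unitor} and the \emph{multiplicator}. The small models of a coherent theory form an ultracategory, by {\L}o\'s's theorem. We fix a nonprincipal ultrafilter $\nu$ on $\N$, and write $\yo$ for the Yoneda embedding.

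\subsection{Presheaves with no ultracategory structure}

Let $\mathbb T$ be the theory of a binary relation $\prec$ and unary predicates $L,R$ with the axioms
\[
L(x)\wedge R(x)\vdash\bot,\qquad\qquad z\prec z\ \wedge\ x\prec y\ \vdash\ L(x)\vee R(y).
\]

\begin{theorem}\label{thm:large}
Let $E=\psh(\Mod\mathbb T)$. There is no functor $\Phi\colon\bb E\to E$ admitting a natural transformation $\Gamma\colon1\To\Phi\eta$. In particular, $E$ carries no ultracategory structure.
\end{theorem}

\begin{proof}
Let $V=\{0,1\}$ and $W=\{0,*,1\}$ be the models in which $L=\{0\}$, $R=\{1\}$, and $x\prec y$ holds exactly when $x=0$ or $y=1$. There are two homomorphisms $W\to V$, sending $*$ to $0$ and to $1$. Let $q\colon\yo V\to P$ be their coequalizer in $E$.

Suppose that $\Phi$ and $\Gamma$ exist, and let $Q=\Phi(\N,P,\nu)$ be the ultrapower of $P$. A sequence of arrows $p_n\colon X\to P$ gives an arrow
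\[
\langle p_n\rangle=\Phi(!,(p_n)_n)\circ\Gamma_X\colon X\to Q.
\]
It is natural in $X$, and it does not change when finitely many $p_n$ are changed. For a constant sequence it is $\Delta\circ p$, where $\Delta=\langle1_P\rangle$.

As $Q$ is small, it is the colimit of $\yo M_j$ for a small diagram of models $M_j$. Choose an uncountable cardinal $\kappa$ larger than all $|M_j|$. We regard each subset $D\subseteq\kappa$ of cardinality $\kappa$ as a model, with $\prec$ the strict order and $L=R=\emptyset$.

A homomorphism $f\colon D\to M_j$ is not injective, so $M_j$ has an element with $z\prec z$. Hence $L(fx)$ or $R(fy)$ holds whenever $x<y$ in $D$. For a subset $S\subseteq D$ of order type $\omega$, exactly one of the following therefore holds:
\begin{itemize}
\item $f$ is \emph{left on $S$}, meaning that $L(fx)$ holds for all $x\in S$;
\item $f$ is \emph{right on $S$}, meaning that $R(fx)$ holds for all but finitely many $x\in S$.
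\end{itemize}
Both properties are preserved by the homomorphisms $M_j\to M_{j'}$. So they depend only on the class of $f$ in $Q(D)=\operatorname{colim}_j\operatorname{Hom}(D,M_j)$. They are also unaffected by restriction to a smaller such $D$ containing $S$. The element $\Delta q\in Q(V)$ is represented by a homomorphism. Hence, for $f\colon D\to V$, the element $\Delta qf$ is left on $S$ if $f=0$ on $S$, and right on $S$ if $f=1$ on $S$.

Let $f_n\colon\kappa\to V$ be $0$ below the ordinal $\omega n$ and $1$ elsewhere. Put $\zeta=\langle qf_n\rangle\in Q(\kappa)$, and
\[
S_k=[\omega k,\omega(k+1)),\qquad S_\infty=\{\omega k:k\in\N\},\qquad D_k=S_k\cup[\omega^2,\kappa)\quad(k\le\infty).
\]
For finite $k$, the restrictions of $f_n$ to $D_k$ agree for all $n>k$, and they vanish on $S_k$. So $\zeta$ is left on $S_k$.

On $D_\infty$, the maps $f_n$ and $f_{n+1}$ differ only at $\omega n$. Sending that point to $*$ gives a homomorphism $D_\infty\to W$ whose two composites to $V$ are these maps. Thus $qf_n=qf_0$ on $D_\infty$ for all $n$. Since $f_0=1$, the element $\zeta$ is right on $S_\infty$.

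A representative $f$ of $\zeta$ therefore satisfies $L(fx)$ for all $x<\omega^2$, and $R(f(\omega k))$ for large $k$. This contradicts the first axiom.
\end{proof}

\subsection{An ultracategory with no cocompletion}

\begin{theorem}\label{thm:small}
There is an ultracategory $C$, with countably many objects and arrows, such that no pseudomorphism from $C$ to an ultracategory with coequalizers is faithful. In particular, no ultracategory structure on $\psh C$ makes $\yo$ a pseudomorphism.
\end{theorem}

We exhibit an implication which holds whenever coequalizers exist, and then an ultracategory in which it fails. Both use the following ultrafilter, which comes from Kunen's construction of weak P-points (\cite{Kunen}; see also \cite[\S4]{vM}). A proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem:kunen}
There are a countable set $J$, an ultrafilter $\lambda$ on $J$ and a map $\pi\colon J\to\N\times\N$ such that:
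\begin{enumerate}
\item $\pi_*\lambda=\nu\otimes\nu$;
\item $\lambda$ is not the image, under a map injective on a large set, of a sum $\sum_{i:\rho}\xi_i$ in which $\rho$ and almost all $\xi_i$ are nonprincipal.
\end{enumerate}
\end{lemma}

In an ultracategory, write $x^\rho$ for the ultrapower of $x$ along $\rho$. A sequence $s_n\colon d\to b^\nu$ determines an arrow
\[
\langle\!\langle s_n\rangle\!\rangle\colon d\to d^\nu\to(b^\nu)^\nu\to b^{\nu\otimes\nu}\to b^\lambda,
\]
composed of the diagonal, the ultraproduct of the $s_n$, the multiplicator, and reindexing along $\pi$.

\begin{lemma}\label{lem:horn}
Let $C$ admit a faithful pseudomorphism to an ultracategory with coequalizers. Suppose given arrows $f,g\colon a\to b$, $h_k\colon b\to c_k$ for $k\in J$, and $r_n\colon d\to a^\nu$, $s_n\colon d\to b^\nu$ for $n\in\N$, such that
\[
h_kf=h_kg,\qquad f^\nu r_n=s_n,\qquad g^\nu r_n=s_{n+1}.
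\]
Let $h$ be the ultraproduct of the $h_k$ along $\lambda$. Then $h\langle\!\langle s_n\rangle\!\rangle=h\langle\!\langle s_0\rangle\!\rangle$, where the second sequence is constant.
\end{lemma}

\begin{proof}
A pseudomorphism preserves the hypotheses and both sides of the conclusion, up to its structural isomorphisms. By faithfulness we may thus assume that $f,g$ have a coequalizer $q$. Then $q^\nu s_n=q^\nu s_0$ for all $n$, by induction. By naturality,
\[
q^\lambda\langle\!\langle s_n\rangle\!\rangle=\langle\!\langle q^\nu s_n\rangle\!\rangle=\langle\!\langle q^\nu s_0\rangle\!\rangle=q^\lambda\langle\!\langle s_0\rangle\!\rangle .
\]
Every $h_k$ factors through $q$, so $h$ factors through $q^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{The category.} The objects of $C$ are $d,a,a',b,b',c',\top$ and $c_k$ for $k\in J$. They carry the partial order generated by
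\[
a<b<c_k<\top,\qquad d<a'<b'<c'<\top,\qquad a<a',\qquad b<b',
\]
and $C(x,y)$ is empty unless $x\le y$. Call the objects $d,a,a',b,b'$ \emph{low}. They fall into three \emph{classes}, namely $\{d\}$, $\{a,a'\}$ and $\{b,b'\}$.

Let $N=\N\cup\{\infty\}$ be the one-point compactification, with its continuous addition. (Compact hom-sets are also used, for a different purpose, in \cite[\S1]{SY}.) For low objects $x\le y$, an arrow $x\to y$ is a \emph{label}, taken from
\[
\begin{cases}
N&\text{if }x=d\ne y,\\
\{0,1\}&\text{if }x\in\{a,a'\}\text{ and }y\in\{b,b'\},\\
\{0\}&\text{otherwise.}
\end{cases}
\]
These arrows compose by addition. Put $C(d,c')=\{\mathrm{fin},\infty\}$, and let all remaining nonempty hom-sets be singletons. A composite $d\to x\to c'$, with $x\in\{a',b'\}$, records whether the label of the first arrow is finite. Adding $0$ or $1$ does not affect finiteness, so composition is associative.

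\emph{Ultraproducts of objects.} Let $u=(X,h,\rho)\in\bb C$. Call $u$ \emph{principal} if $\rho$ is, and \emph{low} if $h$ is low almost everywhere. Call $u$ \emph{special} if $h(x)=c_{k(x)}$ on a large set on which $k$ is injective, and $k_*\rho=\lambda$. If $u$ is principal at $x$, put $\Phi u=h(x)$. Otherwise:
\begin{itemize}
\item if $u$ is low, $\Phi u$ is $d$, $a'$ or $b'$, according to the class containing almost all $h(x)$;
\item if $u$ is special, $\Phi u=c'$;
\item in all other cases, $\Phi u=\top$.
\end{itemize}

\emph{Ultraproducts of arrows.} Let $(t,\alpha)\colon u\to u'$ be an arrow, with $u'=(X',h',\rho')$.
\begin{enumerate}
\item[(i)] If $u'$ is principal at $x$, then $u$ is principal at $t(x)$, and we take $\alpha_x$.
\item[(ii)] If $u'$ is low, then so is $u$, and $\Phi u\le\Phi u'$. We take the arrow with label $\lim_{x\to\rho'}\alpha_x$. This label is allowed, because the sets of labels are closed in $N$ and depend only on the classes. It agrees with (i) when both cases apply.
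\item[(iii)] If $u'$ is neither principal nor low, then $C(\Phi u,\Phi u')$ is a singleton, and we take its element.
\end{enumerate}
The claim in (iii) is clear if $\Phi u'=\top$. Suppose that $u'$ is special, with $h'(x)=c_{k(x)}$. The only objects at or below $c_k$ are $a$, $b$ and $c_k$. If $h$ is almost everywhere $a$ or $b$, then $\Phi u\in\{a,a',b,b'\}$. Otherwise $ht=h'$ almost everywhere, so $k$ factors through $t$ on a large set. Then $u$ is special and $\Phi u=c'$. In each case there is exactly one arrow $\Phi u\to c'$.

Functoriality is checked according to the final codomain. It is immediate in cases (i) and (iii), and in case (ii) it is the continuity of addition.

\emph{The algebra axioms.} Clearly $\Phi\eta=1$. We claim that $\Phi\mu=\Phi\circ\bb\Phi$. Let $U=(u_i)_{i:\rho}$ be an object of $\bb^2C$. The object $\Phi u$ is unchanged when $u$ is restricted to a large set or reindexed along a bijection. This proves the claim at $U$ if $\rho$ is principal, or if almost all $u_i$ are principal.

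Suppose then that $\rho$ and almost all $u_i$ are nonprincipal. If $\mu U$ is low, both sides are the greatest object of its class. If not, $\Phi u_i\in\{c',\top\}$ for almost all $i$, so the right side is $\top$. So is the left side, because $\mu U$ is not special by Lemma~\ref{lem:kunen}(2).

For an arrow $U\to U'$, distinguish the three cases for $\mu U'$. In case (i), both sides are the same component. In case (ii), they agree because a limit along a sum of ultrafilters is the iterated limit. In case (iii), the hom-set is a singleton. This proves the claim. We take identities as unitor and multiplicator. The coherence axioms are equations between isomorphisms, and they hold because every isomorphism of $C$ is an identity.

\emph{Failure of the implication.} We have $a^\nu=a'$ and $b^\nu=b^\lambda=b'$, and the ultraproduct of the $c_k$ along $\lambda$ is $c'$. Let $f,g\colon a\to b$ have labels $0,1$. Let $r_n\colon d\to a'$ and $s_n\colon d\to b'$ have label $n$, and let $h_k$ be the unique arrow $b\to c_k$. These arrows satisfy the three equations of Lemma~\ref{lem:horn}. But $\langle\!\langle s_n\rangle\!\rangle$ has label $\lim_{n\to\nu}n=\infty$, whereas $\langle\!\langle s_0\rangle\!\rangle$ has label $0$. Their composites with $h\colon b'\to c'$ are the two distinct arrows $d\to c'$.
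\end{proof}

\subsection{What survives}

Lemma~\ref{lem:horn} uses the multiplicator in the direction $\Phi\circ\bb\Phi\To\Phi\mu$. If only the opposite direction is required, as in the Fubini transformations of Lurie's axiomatization \cite{Lurie}, the obstruction disappears. The construction is Day convolution \cite{Day}; see \cite{Koudenburg} for a general treatment of colax algebra structures on presheaves.

\begin{proposition}\label{prop:day}
If $(C,m)$ is a small ultracategory, then $\psh C$ is a colax $\bb$-algebra with invertible unitor, in such a way that $\yo$ is a pseudomorphism.
\end{proposition}

\begin{proof}
Let $\Phi$ be the pointwise left Kan extension of $\yo m$ along $\bb\yo$. It exists because each comma category $\bb\yo/w$ has a small final subcategory, as observed before \eqref{eq:fibre}. Since $\bb\yo$ is fully faithful, $\Phi\circ\bb\yo\cong\yo m$.

Pointwise Kan extensions are stable under pasting with exact squares, and $\eta,\mu$ satisfy the Beck--Chevalley condition. Hence $\Phi\eta$, $\Phi\mu$ and $\Phi\mu\circ\mu\bb$ are the left Kan extensions of their restrictions along $\yo$, $\bb^2\yo$ and $\bb^3\yo$. The inverse unitor and multiplicator of $C$ therefore extend uniquely to transformations $\Phi\eta\To1$ and $\Phi\mu\To\Phi\circ\bb\Phi$. The first is invertible since $\yo$ is dense. Their defining equations say that $\yo$ is a pseudomorphism. Each algebra axiom compares two transformations out of $\Phi$ or out of $\Phi\mu\circ\mu\bb$. So it may be checked after restriction, where it is the corresponding axiom for $C$.
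\end{proof}

For the ultracategory of Theorem~\ref{thm:small}, this multiplicator is therefore not invertible.

\appendix

\section{Deferred proof from Section~\ref{sec:ult}}\label{app}

The following is Kunen's argument \cite{Kunen}, started from a larger filter.

\begin{proof}[Proof of Lemma~\ref{lem:kunen}]
Identify $\N\times\N$ with $\N$, so that $\nu\otimes\nu$ becomes a nonprincipal ultrafilter $\theta$ on $\N$. Write $m=\{0,\dots,m-1\}$. Let $J$ be the set of pairs $(m,\varphi)$ with $m\in\N$ and $\varphi\colon\mathcal P(m)\to\mathcal P\mathcal P(m)$. The projection $\pi(m,\varphi)=m$ has finite fibres. For $X,Y\subseteq\N$ and $n\in\N$, put
\[
A^Y_{X,n}=\{(m,\varphi): X\cap m\in\varphi(Y\cap m)\text{ and }|\varphi(Y\cap m)|\le n\}.
\]
These sets increase with $n$. For fixed $Y$ and $n$, the sets given by $n+1$ distinct values of $X$ have finite intersection.

For $I\subseteq\mathcal P(\N)$, an \emph{$I$-box} is a set $\bigcap_{Y\in I_0}\bigcap_{X\in\sigma_Y}A^Y_{X,n_Y}$, where $I_0\subseteq I$ is finite and $|\sigma_Y|\le n_Y$. A box meets $\pi^{-1}(m)$ for all large $m$: take $\varphi(Y\cap m)=\{X\cap m:X\in\sigma_Y\}$. Call a filter \emph{$I$-independent} if each of its members meets each $I$-box. The filter $\mathcal F_0$ generated by the preimages of the members of $\theta$ is then $\mathcal P(\N)$-independent.

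An $I$-independent filter $\mathcal F$ can be enlarged in two ways, each at the cost of finitely many elements of $I$.

(a) Let $S\subseteq J$. If adjoining $S$ preserves $I$-independence, adjoin it. Otherwise $F\cap S\cap B=\emptyset$ for some $F\in\mathcal F$ and some box $B$, using a finite set $I_0\subseteq I$. Adjoining $J\setminus S$ then gives an $(I\setminus I_0)$-independent filter.

(b) Let $U_0\supseteq U_1\supseteq\cdots$ lie in $\mathcal F$. Pick $Y\in I$ and adjoin all the sets
\[
V_X=\bigcup_n\,(A^Y_{X,n}\cap U_n)\qquad(X\subseteq\N).
\]
An intersection of $n$ of them contains the intersection of $U_n$ with a $\{Y\}$-box. So the new filter is $(I\setminus\{Y\})$-independent. Note that $V_X\setminus U_{n+1}\subseteq A^Y_{X,n}$.

Starting from $\mathcal F_0$, perform these steps in a recursion of length $2^{\aleph_0}$. At limits, take the union of the filters and the intersection of the sets $I$. List every subset for (a). List every decreasing sequence cofinally often for (b), and act on it if it lies in the current filter. At each stage fewer than $2^{\aleph_0}$ indices have been discarded, so the recursion continues. The result is an ultrafilter $\lambda\supseteq\mathcal F_0$, which gives (1). Since $2^{\aleph_0}$ has uncountable cofinality, step (b) has been applied to every decreasing sequence in $\lambda$.

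Suppose that (2) fails. After discarding a negligible set of indices, $\lambda=\lim_{i\to\rho}\lambda_i$, where the $\lambda_i$ are nonprincipal ultrafilters concentrated on pairwise disjoint sets $J_i\subseteq J$. The index set is then countably infinite, and we take it to be $\N$. The sets $U_n=\bigcup_{i\ge n}J_i$ lie in $\lambda$; let $V_X\in\lambda$ be the sets given by (b). The ultrafilter $\lambda_i$ contains the complement of $U_{i+1}$ and contains no finite set. So it contains $V_X$ for at most $i$ values of $X$. As there are uncountably many $X$, some $V_X$ lies in no $\lambda_i$. This contradicts $V_X\in\lambda$.
\end{proof}

\end{document}
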